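\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\ssA}{{\mathsf A}}
\newcommand{\ssB}{{\mathsf B}}
\newcommand{\ssC}{{\mathsf C}}
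\newcommand{\ssD}{{\mathsf D}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Bethe ansatz for deformed $\cW$ algebras]
{Bethe ansatz for deformed $\cW$ algebras\\ of types $\ssB,\ssC,\ssD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the deformed integrals of motion which Feigin, Jimbo, Mukhin and Vilkoviskiy attached to the comodule algebra $\cK$ over quantum toroidal $\mathfrak{gl}_1$. For any tensor product of Fock modules with a boundary module, we construct Bethe vectors, show that they do not vanish, and express the eigenvalues of all integrals of motion through the Bethe roots.

In the affine types $\ssB^{(1)}_\ell$, $\ssC^{(1)}_\ell$, $\ssD^{(1)}_\ell$, $\ssA^{(2)}_{2\ell}$, $\ssA^{(2)}_{2\ell-1}$, $\ssD^{(2)}_{\ell+1}$ we prove, for generic parameters, that the Bethe ansatz is complete and that the first integral has simple spectrum in every degree. We also prove that the generic tensor products are irreducible.
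\end{abstract}

\keywords{Quantum toroidal algebra; $W$ algebra; Bethe ansatz; shuffle algebra.}

\maketitle

\section{Introduction}

A conformal field theory with $\cW$ symmetry carries an infinite family of commuting operators, the local integrals of motion (IM). Since the work of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}, the central problem about these operators has been to find their spectrum. One approach is to deform the theory, since the deformed IM are given by explicit contour integrals.

In type $\ssA$ this approach has succeeded. The deformed IM of \cite{FKSW} are coefficients of transfer matrices of the quantum toroidal $\mathfrak{gl}_1$ algebra $\E$, see \cite{FJM}. Their eigenvalues were found by Bethe ansatz in \cite{FJMM1}, \cite{FJMM2}, see also \cite{AO}, and the Bethe equations deform those proposed by Litvinov \cite{L}.

For the other classical types, Feigin, Jimbo, Mukhin and Vilkoviskiy \cite{FJMV} introduced a comodule algebra $\cK$ over $\E$ and commuting integrals $\bI_1,\bI_2,\dots$ acting on its Fock modules. They asked for a Bethe ansatz for these integrals, and they expected $\bI_1$ to have simple spectrum. Two tools of type $\ssA$ are missing here. The $\bI_n$ are not given as transfer matrices. Moreover, the twist $\mu$ is a fixed monomial in the parameters of the algebra, so one cannot perturb around $\mu=0$.

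The closest earlier work is due to Litvinov and Vilkoviskiy \cite{LV}. In the conformal limit they derived boundary Bethe equations for operators of Knizhnik--Zamolodchikov type, and conjectured a formula for eigenvalues of local IM. In the deformed setting, Jimbo and Kojima \cite{JK} recently proved in type $\ssD$ that the $\bI_n$ commute with a family of non-local integrals. In this paper we determine the spectrum of the $\bI_n$.

\medskip

Let $\FF$ be a tensor product of $\ell$ Fock modules of arbitrary colors with a boundary module, and let $\FF_N$ be its subspace of degree $-N$. The Bethe equations \eqref{BAE} are $N$ equations for roots $x_1,\dots,x_N$. They are a trigonometric counterpart of the equations of \cite{LV}, and each end of the Dynkin diagram enters through two linear factors. We obtain three results.

First, every admissible solution gives an explicit \emph{non-zero} eigenvector of $\bI_1$ in $\FF_N^*$. Its eigenvalue is the vacuum eigenvalue minus $\sum_k(x_k+x_k^{-1})$, see Theorem \ref{thm I1}.

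Second, we find the eigenvalues of all IM. The vacuum eigenvalue of $\bI_n$ is a polynomial in certain power sums $\pi_r$ of the evaluation parameters. The eigenvalue attached to a solution is obtained from it by the substitution $\pi_r\mapsto\pi_r-\sum_kx_k^r$, see Theorem \ref{thm all}. These two results hold for all colors, so they include the supersymmetric cases.

Third, we prove completeness for the six affine series listed in the abstract. For generic parameters the Bethe vectors give a basis of $\FF_N^*$, and $\bI_1$ has simple spectrum there, see Theorem \ref{thm complete}. For arbitrary evaluation parameters the joint spectrum is given by limits of solutions, see Corollary \ref{cor limit}. We also prove the irreducibility conjecture of \cite{FJMV}, see Theorem \ref{thm irr}.

\medskip

The idea of turning $\bI_1$ into a multiplication operator on a space of functions comes from \cite{FJMM1}. Our functions are signed shuffle products, of the kind familiar from orthosymplectic Hall modules \cite{DL}. We carry a current of the shuffle algebra along the tensor product, reflect it at the boundary, and bring it back. The higher eigenvalues are then determined by a density argument, in which each Bethe root is frozen between two auxiliary Fock factors. Auxiliary modules attached to Bethe roots go back to \cite{FFR}. For completeness we send one of the $q_c$ to $1$. The roots then form strings, and coinciding strings are separated by zeros of Hermite polynomials. A related clustering of roots is studied in \cite{CM}.

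We leave the following questions open.
\begin{itemize}
\item Completeness is not proved for all colorings. In particular, we do not prove it when all three colors occur.
\item We do not take the conformal limit, so the conjecture of \cite{LV} is not addressed.
\item We do not realize the $\bI_n$ as transfer matrices.
\end{itemize}

Section \ref{sec K} fixes notation. Section \ref{sec shuffle} contains the identities in the shuffle algebra, and Section \ref{sec Bethe} the construction of Bethe vectors. The eigenvalues are computed in Section \ref{sec spectrum}, and completeness is proved in Section \ref{sec complete}. Section \ref{sec remarks} treats irreducibility and other commuting families. A vanishing lemma is proved in Appendix \ref{app}.

\section{Algebra $\cK$ and its integrals of motion}\label{sec K}

In this section we recall what we need from \cite{FJMV} and rewrite it in convenient coordinates.

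\subsection{The Fock modules}
Let $q_c=s_c^2$ for $c=1,2,3$, with $s_1s_2s_3=1$. Except when we take limits, $q_1,q_2$ are algebraically independent over $\Q$. Set
\[
t_{c,r}=s_c^r-s_c^{-r},\qquad t_c=t_{c,1},\qquad \kappa_r=\prod_{c=1}^3(1-q_c^r)=-t_{1,r}t_{2,r}t_{3,r},\qquad b_c=-t_c/\kappa_1 .
\]
The algebra $\E$ has generators $e_n,f_n,h_r$ and Fock modules $\F_c(u)$ of level $s_c$. The algebra $\cK$ is generated by a central element $C$ and the coefficients of
\[
E(z)=\sum_{n\in\Z}E_nz^{-n},\qquad K^\pm(z)=\exp\Bigl(\sum_{\pm r>0}H_rz^{-r}\Bigr).
\]
A \emph{word} is a monomial in the $E_n$ and $H_r$, and its degree is the sum of the indices. We use only the following shape of the relations \cite[Section 4.1]{FJMV}. The $H_r$ form a Heisenberg algebra, and $[H_r,E_n]$ is a multiple of $E_{n+r}$. The $E_n$ satisfy the quadratic and Serre relations of the $e_n$, up to words with fewer letters $E$.

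We label boundary modules by pairs $(\alpha_1,\alpha_2)=(s_i,-s_j)$. The module $\F_c^{\ssC\ssD}$ has label $(s_c,-s_c)$. The module $\F^\ssB_c$ has label $(s_d,-s_b)$, where $(c,d,b)$ is a cyclic permutation of $(1,2,3)$. The three remaining labels stand for the twists of $\F_c^\ssB$ by $E(z)\mapsto-E(z)$. Put
\begin{equation}\label{gamma}
\gamma=-\alpha_1\alpha_2,\qquad \sk=(\alpha_1+\alpha_2)(1+\gamma^{-1})/\kappa_1 .
\end{equation}
The boundary module $\F^{b}$ has level $\gamma^{-1/2}$. We study the $\cK$ module
\[
\FF=\F_{c_1}(u_1)\otimes\cdots\otimes\F_{c_\ell}(u_\ell)\otimes\F^{b}=\bigoplus_{N\ge0}\FF_N ,
\]
where $\FF_N$ has degree $-N$ and $\FF_0=\C v_0$. We set $U_i=u_i+u_i^{-1}$ and $a_j=\gamma^{1/2}\prod_{i>j}s_{c_i}^{-1}$ for $0\le j\le \ell$. The level of $\FF$ is $C=a_0^{-1}$. By generic $u$ we mean $u$ outside a countable union of hypersurfaces.

Let $h^{(i)}_r$ and $H^b_r$ be the Heisenberg generators of the tensor factors. We identify $\FF$ with the polynomial ring in $y_{j,r}$, $0\le j\le\ell$, $r>0$, by
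\begin{align*}
rh^{(i)}_{-r}&=y_{i,r}-s_{c_i}^ry_{i-1,r}, & \kappa_rh_r^{(i)}&=-t_{c_i,r}a_i^{-r}\sum_{j<i}a_j^r\partial_{j,r},\\
rH^b_{-r}&=\kappa_ra_\ell^{-r}y_{\ell,r}, & H^b_r&=-(1+\gamma^{-r})\sum_{j}a_j^r\partial_{j,r},
\end{align*}
where $\partial_{j,r}=\partial/\partial y_{j,r}$. On a polynomial ring $\C[\sh_1,\sh_2,\dots]$ define the operators
\begin{gather*}
Y_c(z)=\exp\sum_{r>0}\frac{\kappa_r\sh_rz^r}{r\,t_{c,r}},\qquad
D_\gamma(z)=\exp\sum_{r>0}\frac{\kappa_r\sh_rz^r}{r(1+\gamma^r)},\\
\Psi(z)=\exp\sum_{r>0}\frac{\kappa_r\sh_rz^r}{r},\qquad
T(z)=\exp\Bigl(-\sum_{r>0}z^{-r}\frac{\partial}{\partial \sh_r}\Bigr).
\end{gather*}
A superscript $(j)$ means that $\sh_r$ is replaced by $y_{j,r}$. Substitution into \cite[Section 4.4]{FJMV} gives
\[
E(z)=\sum_{i=1}^\ell b_{c_i}\bigl(\Lambda_i(z)+\Lambda_{\bar i}(z)\bigr)+\sk\Lambda_0(z),
\]
with
\begin{equation}\label{currents}
\begin{aligned}
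\Lambda_{\bar i}(z)&=u_i^{-1}\,Y_{c_i}^{(i-1)}(z/a_i)^{-1}\,Y_{c_i}^{(i)}(z/a_{i-1})\prod_{j<i}T^{(j)}(z/a_j),\\
\Lambda_0(z)&=D_\gamma^{(\ell)}(a_\ell z)\prod_jT^{(j)}(z/a_j),\\
\Lambda_i(z)&=u_i\,Y_{c_i}^{(i-1)}(a_iz)\,Y_{c_i}^{(i)}(a_{i-1}z)^{-1}\prod_jT^{(j)}(z/a_j)\prod_{j\ge i}T^{(j)}(a_jz),\\
K^+(z)&=\prod_jT^{(j)}(z/a_j)\,T^{(j)}(a_jz),\qquad K^-(z)=\Psi^{(0)}(Cz).
\end{aligned}
\end{equation}

\subsection{Integrals of motion}
The affine node is labeled by a second pair $(\alpha_3,\alpha_4)$ of the same kind. Define $\gamma',\sk'$ from this pair by \eqref{gamma}, and set
\[
\mu=C^2/\gamma'=(\gamma\gamma')^{-1}\prod_{i=1}^\ell q_{c_i},\qquad K^+_\mu(z)=\exp\sum_{r>0}\frac{H_rz^{-r}}{1-\mu^r}.
\]
We assume $\mu\ne1$. Then $\mu$ is not a root of unity. Writing $\CT$ for the constant term in $z$, the first integral is
\begin{equation}\label{I1}
\bI_1=\CT\Bigl(E(z)+\sk'\exp\sum_{r>0}\frac{H_{-r}z^r}{1+(\gamma')^r}\Bigr)K^+_\mu(z)^{-1}.
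\end{equation}
Its eigenvalue on $v_0$ is $\lambda_0=\sum_ib_{c_i}U_i+\sk+\sk'$.

For an affine node of type $\ssB$, formula \eqref{I1} is the integral of the extended current of \cite[Section 4.7]{FJMV}. For an affine node of type $\ssC$ or $\ssD$ we have $\sk'=0$ and $\gamma'=q_{c_0}$ for some $c_0$. In that case, for $|\mu|<1$, the operator $\bI_1$ is the first of the commuting integrals
\begin{equation}\label{In}
\bI_n=\int\!\cdots\!\int \mathbf E(z_1)\cdots\mathbf E(z_n)\prod_{j<k}\omega_{c_0}(z_k/z_j)\prod_{j}\frac{dz_j}{2\pi iz_j},\qquad \mathbf E(z)=E(z)K_\mu^+(z)^{-1},
\end{equation}
where $\omega_{c_0}$ is the Feigin--Odesskii kernel, see \cite[Section 4.8]{FJMV}.

Consider the \emph{family} of all modules $\FF$ with given $C,\alpha_1,\dots,\alpha_4$. It is closed under adding three Fock factors of colors $1,2,3$. By an \emph{integral of motion} we mean an operator $J$, defined on every module of the family, with two properties:
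\begin{itemize}
\item $J$ commutes with $\bI_1$;
\item for each $N$, the action of $J$ on $\FF_0\oplus\dots\oplus\FF_N$ is given by a finite linear combination of words of degree zero, the same for all modules of the family.
\end{itemize}
The $\bI_n$ have the second property as well as the first. Indeed, by \cite[Section 4.8 and Appendix A.1]{FJMV}, the integrand of \eqref{In} is a scalar kernel times a universal current whose matrix elements are symmetric Laurent polynomials. Only finitely many degree zero coefficients of this current act non-trivially in bounded degree.

\subsection{Facts about $\E$}
We use the following known results.

\smallskip
(E1) (\cite{BS}, \cite{S}.) The algebra $\E$ has generators $P_\nu$, $\nu\in\Z^2\setminus\{0\}$, with $P_{1,d}=e_d$, $P_{-1,d}=f_d$, and $P_{0,r}$ proportional to $h_r$. Suppose that $\nu$ is primitive, and that the triangle $0,\nu,\nu+\nu'$ is non-degenerate and has no interior lattice points. Then $[P_\nu,P_{\nu'}]$ is a non-zero multiple of $P_{\nu+\nu'}$ plus a polynomial in the generators attached to shorter vectors of the same ray. The subalgebra $\E^+$ generated by the $e_d$ is defined by the quadratic and Serre relations. It is spanned by the products of the $P_{n,d}$, $n>0$, in order of weakly increasing $d/n$.

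\smallskip
(E2) (\cite{M}, \cite{FJMM1}, \cite{FJMM2}.) The vacuum of $V=\bigotimes_i\F_{c_i}(u_i)$ is an eigenvector of $P_{r,0}$. Up to a factor depending only on $r$ and the level, the eigenvalue is
\begin{equation}\label{pi}
\pi_r(u)=-\kappa_r^{-1}\sum_it_{c_i,r}\,u_i^r\qquad(r\in\Z\setminus\{0\}).
\end{equation}
By the triangular decomposition, the vacuum expectation value of any element of $\E$ at a fixed level is a universal polynomial in the $\pi_r(u)$.

\smallskip
(E3) (See \cite{FFJMM}, \cite{BFM}.) For generic $u$, the module $V$ is irreducible, and it is generated from the vacuum by the $P_{n,-1}$, $n\in\Z$. We use this only in Section \ref{sec irr}.

\section{Identities in the shuffle algebra}\label{sec shuffle}

\subsection{The shuffle algebra}
Set
\[
\zeta(x)=\prod_{c=1}^3\frac{1-q_cx}{1-x},\qquad \eta_c(x)=\frac{(1-q_cx)(1-q_c^{-1}x)}{(1-x)^2}.
\]
Symmetric rational functions form an associative algebra, graded by the number of variables, with the product
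\[
(FG)(x_1,\dots,x_N)=\sum_{I\sqcup I'=\{1,\dots,N\}}F(x_I)\,G(x_{I'})\prod_{i\in I,\,j\in I'}\zeta(x_i/x_j).
\]
We write $p_rF$ for the ordinary product of $F$ with $p_r=\sum_ix_i^r$. This operation is a derivation. The substitution $\iota:x_i\mapsto x_i^{-1}$ is an anti-automorphism.

Let $\cS=\bigoplus\cS_N$ be the subalgebra generated by $\cS_1=\C[x^{\pm1}]$. By \cite{FHHSY}, \cite{N} it contains the coefficients of
\[
\epsilon_c(z)=\sum_{N\ge0}(t_cz)^N\prod_{1\le i<j\le N}\eta_c(x_i/x_j).
\]
Lemmas \ref{lem h} and \ref{lem cop} are known in other normalizations \cite{BS}, \cite{FHHSY}, \cite{N}. We include proofs, since the constants matter.

\begin{lem}\label{lem h}
There are commuting elements $\sh_r\in\cS_r$ such that $\epsilon_c(z)=\exp\sum_rt_{c,r}\sh_rz^r/r$ for all $c$. The elements $\se_r=p_1\sh_r$ satisfy $[\sh_r,\se_k]=\se_{k+r}$.
\end{lem}
\begin{proof}
Let $\sh_1=1\in\cS_1$. Adjoin an element $\se_0$ with $[F,\se_0]=p_1F$, and define $\se_{k+1}=[\sh_1,\se_k]$. The function $\zeta_c=\zeta/\eta_c$ has simple poles at $1$ and $q_c$, equals $1$ at $0$ and $\infty$, and satisfies $\zeta_c(q_cx)=\zeta_c(1/x)$. Summing the residues of $w^m\prod_j\zeta_c(w/x_j)\,dw/w$ for $m=0,1$ gives $[\sh_1,\epsilon_c(z)]=0$ and the case $k=0$ of
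\[
\epsilon_c(z)(\se_k-s_cz\,\se_{k+1})=(\se_k-s_c^{-1}z\,\se_{k+1})\epsilon_c(z).
\]
The other cases follow by applying $\operatorname{ad}\sh_1$. Identify $\se_k$ with $w^k$. Then conjugation by $\epsilon_c(z)$ is multiplication by $(1-s_c^{-1}zw)/(1-s_czw)$.

Define $\sh_r$ from $\log\epsilon_c(z)$. Taking logarithms we get $[\sh_r,\se_k]=\se_{k+r}$. In particular $p_1\sh_r=\se_r$, so $\sh_r$ does not depend on $c$. Finally, $p_1[\sh_r,\sh_k]=[\se_r,\sh_k]+[\sh_r,\se_k]=0$.
\end{proof}

The $\sh_r$ are homogeneous of degree $0$ and fixed by $\iota$. Put $\se(z)=\sum_{k>0}\se_kz^k$ and $\sff(z)=\iota\se(z)$. Let $\equiv$ denote equality modulo negative powers of $z$. Since $(\se_0+\se(z))\sh_r\equiv(\sh_r-z^{-r})(\se_0+\se(z))$, every polynomial $F$ in the $\sh_r$ satisfies
\begin{equation}\label{gap}
\se(z)F\equiv\bigl(T(z)F\bigr)\se(z)+p_1F,\qquad F\,\sff(z)\equiv\sff(z)\bigl(T(z)F\bigr)+p_{-1}F .
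\end{equation}
The second relation follows from the first by $\iota$.

\subsection{Two operations}
For a function $\phi$ of one variable, $F\mapsto F^\phi=F\cdot\prod_i\phi(x_i)$ is an automorphism of the shuffle product. To a Fock module $\F_c(u)$ we attach the operation
\[
F\circ G=F^\phi G,\qquad \phi(x)=\frac{ux-s_c}{s_cux-1}.
\]
To the boundary module we attach the operation
\[
F\rangle=\sum_{\sigma\in\{\pm1\}^N}F(x^\sigma)\prod_{i<j}\zeta(x_i^{\sigma_i}x_j^{\sigma_j})\prod_i\beta(x_i^{\sigma_i}),\qquad \beta(x)=\frac{(1-\alpha_1x)(1-\alpha_2x)}{1-x^2},
\]
where $x^\sigma=(x_1^{\sigma_1},\dots,x_N^{\sigma_N})$. The factor $\zeta(x_i/x_j)\zeta(x_ix_j)$ is invariant under inversion of $x_j$. Therefore
\begin{equation}\label{ideal}
F\rangle=0\quad\text{implies}\quad (GF)\rangle=0 .
\end{equation}
Choose a color $c_*$ with $\alpha_1\ne s_{c_*}$ and $\alpha_2\ne-s_{c_*}$, and set
\[
\Omega_N=\prod_{i<j}\eta_{c_*}(x_i/x_j)\,\eta_{c_*}(x_ix_j).
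\]

We say that $F$ is \emph{$m$-small} if $F(\xi x_1,\dots,\xi x_m,x_{m+1},\dots,x_N)$ tends to $0$ both as $\xi\to\infty$ and as $\xi\to0$.

\begin{lem}\label{lem zero}
A function $F$ of $N\ge1$ variables is zero in each of the following cases.
\begin{enumerate}
\item $F\in\cS_N$ is $m$-small for $1\le m<N$, and $F(y,q_3^{-1}y,\dots,q_3^{1-N}y)=0$.
\item $F$ lies in the span of $\cS\circ\cS$ and is $m$-small for $1\le m\le N$.
\item $F\in\cS_N\rangle+\C\,\Omega_N$ is $m$-small for $1\le m\le N$.
\end{enumerate}
\end{lem}
The proof is given in Appendix \ref{app}.

\subsection{Asymptotics}
We write $F\sim\sum F'\otimes F''$ if, for every $m$,
\[
F(\xi x_1,\dots,\xi x_m,x_{m+1},\dots)=\sum F'(x_1,\dots,x_m)F''(x_{m+1},\dots)+O(\xi^{-1})\qquad(\xi\to\infty).
\]
Here $1$ denotes the unit in $\cS_0$. Since $\zeta(0)=\zeta(\infty)=1$, this relation is multiplicative on functions which stay bounded. From $\epsilon_c(z)\sim\epsilon_c(z)\otimes\epsilon_c(z)$ we get $\sh_r\sim\sh_r\otimes1+1\otimes\sh_r$.

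\begin{lem}\label{lem cop}
We have $\Psi(z)=1+\kappa_1p_{-1}\se(z)$ and $\se(z)\sim\xi\,\se(z)\otimes1+\Psi(z)\otimes\se(z)$.
\end{lem}
\begin{proof}
Write $\Psi(z)=\sum\Psi_kz^k$. Assume the second formula for $\se_k$, and the first one in degrees less than $k$. This holds for $k=1$. Then $\kappa_1p_{-1}\se_k-\Psi_k$ is $m$-small for $1\le m<k$.

On homogeneous functions of degree zero, the functional
\[
\chi(F)=F(1,q_3^{-1},\dots,q_3^{1-N})\Big/\prod_{i<j}\zeta(q_3^{j-i})
\]
is multiplicative, because only one shuffle survives. We have $\chi(\epsilon_3(z))=1+t_3z$, so $\chi(\sh_r)=-(-t_3)^r/t_{3,r}$. With $w=-t_3z$ this gives
\[
\chi(\Psi(z))=1+\frac{t_1t_2w}{(1-s_3w)(1-s_3^{-1}w)},\qquad \chi(\Psi_k)=t_1t_2(-t_3)^k\,\frac{t_{3,k}}{t_3}.
\]
At the same point $p_1p_{-1}=(t_{3,k}/t_3)^2$, so $\chi(\kappa_1p_{-1}\se_k)=\chi(\Psi_k)$. By Lemma \ref{lem zero}(1), $\kappa_1p_{-1}\se_k=\Psi_k$.

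Now expand $\se_{k+1}=[\sh_1,\se_k]$. The leading terms give $\xi\,\se_{k+1}\otimes1+\sum_{m<k}\Psi_m\otimes\se_{k+1-m}$. The only other contribution comes from $\xi\,\se_k\otimes1$ and $1\otimes\sh_1$. Since $\zeta(x)-\zeta(1/x)=\kappa_1x+O(x^2)$, it equals $\kappa_1p_{-1}\se_k\otimes\se_1=\Psi_k\otimes\se_1$.
\end{proof}

By homogeneity, $\se_k$ tends to zero whenever a non-empty set of its variables is scaled to zero.

\subsection{Transmission and reflection}
The next proposition is the source of all the vertex operators in \eqref{currents}.

\begin{prop}\label{prop rel}
We have
\begin{align}
\se(s_cz)\circ1-1\circ\se(z)+b_cu^{-1}&=b_cu^{-1}\,Y_c(z)^{-1}\circ Y_c(s_cz),\label{R1}\\
1\circ\sff(s_cz)-\sff(z)\circ1+b_cu&=b_cu\,Y_c(s_cz)\circ Y_c(z)^{-1},\label{R2}\\
\se(z/\gamma)\rangle-\sff(z)\rangle+\sk&=\sk\,D_\gamma(z)\rangle,\label{R3}\\
\exp\Bigl(\sum_{r>0}\frac{t_{c_*,r}\sh_rz^r}{r(1+\gamma^r)}\Bigr)\Big\rangle&=\sum_{N\ge0}(t_{c_*}z)^N\,\Omega_N .\label{R4}
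\end{align}
\end{prop}
\begin{proof}
In each identity the two sides agree in zero variables. We show that both obey the same rule $L\sim\Gamma\otimes L$ as $\xi\to\infty$, and likewise as $\xi\to0$. A non-zero component of their difference with the fewest variables would then be $m$-small for all $m\geq 1$, contrary to Lemma \ref{lem zero}.

Consider \eqref{R1}. We have $\phi(0)=s_c$ and $\phi(x)=s_c^{-1}\bigl(1-t_c/(ux)+O(x^{-2})\bigr)$ at infinity. By Lemma \ref{lem cop},
\[
\se(s_cz)\circ1\sim\xi\,\se(z)\otimes1+b_cu^{-1}(\Psi(z)-1)\otimes1+\Psi(z)\otimes\bigl(\se(s_cz)\circ1\bigr).
\]
Hence the left side obeys the rule with $\Gamma=\Psi(z)$ at infinity and $\Gamma=1$ at zero. For the right side the two factors are $Y_c(z/s_c)^{-1}Y_c(s_cz)=\Psi(z)$ and $Y_c(s_cz)^{-1}Y_c(s_cz)=1$. This proves \eqref{R1}. Inverting both $x$ and $u$ inverts $\phi$. So \eqref{R2} follows from \eqref{R1} with $u^{-1}$ in place of $u$, by applying $\iota$ and then $F\mapsto F^\phi$.

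In \eqref{R3} and \eqref{R4} it is enough to let $\xi\to\infty$, by inversion symmetry. In the term $\sigma$ of $F\rangle$, a scaled variable gives a large argument of $F$ if $\sigma_i=1$, and a small one if $\sigma_i=-1$. A large argument $\xi x_i$ and a small argument $(\xi x_j)^{-1}$ contribute $\zeta(x_i/x_j)$. Two large or two small arguments contribute $1+O(\xi^{-2})$, and a scaled and an unscaled one contribute $1+O(\xi^{-1})$. As $x\to\infty$,
\[
\beta(x)=\gamma\Bigl(1+\frac{\alpha_1+\alpha_2}{\gamma x}+\cdots\Bigr),\qquad \beta(1/x)=1-\frac{\alpha_1+\alpha_2}{x}+\cdots .
\]
Thus, for $F=\exp\sum_r\vartheta_r\sh_r$,
\[
F\rangle\sim\exp\Bigl(\sum_r(1+\gamma^r)\vartheta_r\sh_r\Bigr)\otimes F\rangle .
\]
So both sides of \eqref{R4} obey the rule with $\Gamma=\epsilon_{c_*}(z)$, and the right side of \eqref{R3} obeys it with $\Gamma=\Psi(z)$.

If some arguments of $\se_k$ are small, then $\se_k$ has order at most $0$ in the large scale and vanishes in the small one. Such terms are $O(\xi^{-1})$. Hence only $\sigma_1=\dots=\sigma_m=1$ contributes to $\se(z/\gamma)\rangle$, and only $\sigma_1=\dots=\sigma_m=-1$ contributes to $\sff(z)\rangle$. We obtain
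\begin{align*}
\se(z/\gamma)\rangle&\sim\bigl(\xi+\gamma^{-1}(\alpha_1+\alpha_2)p_{-1}\bigr)\se(z)\otimes1+\Psi(z)\otimes\se(z/\gamma)\rangle,\\
\sff(z)\rangle&\sim\bigl(\xi-(\alpha_1+\alpha_2)p_{-1}\bigr)\se(z)\otimes1+\Psi(z)\otimes\sff(z)\rangle .
\end{align*}
By \eqref{gamma} and Lemma \ref{lem cop}, the left side of \eqref{R3} also obeys the rule with $\Gamma=\Psi(z)$.
\end{proof}

\section{Bethe vectors}\label{sec Bethe}

\subsection{The off-shell formula}
Let $\circ_i$ and $\phi_i$ be attached to $\F_{c_i}(u_i)$, and let $\bphi=\phi_1\cdots\phi_\ell$. For polynomials $F_0,\dots,F_\ell$ in the $\sh_r$, set
\[
\Phi\bigl(F_0^{(0)}F_1^{(1)}\cdots F_\ell^{(\ell)}\bigr)=\bigl(F_0\circ_1F_1\circ_2\cdots\circ_\ell F_\ell\bigr)\rangle .
\]
The product is bracketed from the left, so each variable of $F_j$ carries the factor $\prod_{i>j}\phi_i$. This defines a linear map from $\FF_N$ to rational functions of $N$ variables, invariant under permutations and inversions.

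For $G\in\cS$, let $G\cdot\Phi(v)$ be the function obtained by replacing $F_0$ with $GF_0$. By \eqref{ideal}, this is a well-defined action of $\cS$ on such functions. In particular, $\Phi(K^-(z)v)=\Psi(Cz)\cdot\Phi(v)$.

\begin{prop}\label{prop off}
For $v\in\FF$ we have
\[
\Phi(E(z)v)\equiv\se(Cz)\cdot\Phi(v)-\sff(z/C)\cdot\Phi(K^+(z)v)+(\lambda_0-\sk'-p_1-p_{-1})\Phi(v).
\]
\end{prop}
\begin{proof}
Start with $\se(z/a_0)\cdot\Phi(v)$ and move the current to the right. By \eqref{gap}, passing $\se(z/a_j)$ through $F_j$ applies $T^{(j)}(z/a_j)$, and leaves a term in which $F_j$ is multiplied by $p_1$. By \eqref{R1}, passing through $\circ_i$ turns $\se(z/a_{i-1})$ into $\se(z/a_i)$. Comparison with \eqref{currents} shows that the term left behind is $b_{c_i}\Phi\bigl((\Lambda_{\bar i}(z)-u_i^{-1})v\bigr)$. Here we may omit the operators $T^{(j)}$ from any term without positive powers of $z$, since $T^{(j)}=1+O(z^{-1})$.

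At the right end we use \eqref{R3}, \eqref{ideal} and $a_\ell^2=\gamma$. The current becomes $\sff(a_\ell z)$, and the term $\sk\,\Phi\bigl((\Lambda_0(z)-1)v\bigr)$ is left behind.

Now move the current to the left. Passing $\sff(a_jz)$ through $F_j$ applies $T^{(j)}(a_jz)$, and leaves a term in which $F_j$ is multiplied by $p_{-1}$. By \eqref{R2}, passing through $\circ_i$ turns $\sff(a_iz)$ into $\sff(a_{i-1}z)$ and leaves $b_{c_i}\Phi\bigl((\Lambda_i(z)-u_i)v\bigr)$.

We end with $\sff(a_0z)\cdot\Phi(K^+(z)v)$. The terms containing $p_{\pm1}$ add up to $(p_1+p_{-1})\Phi(v)$. The other terms add up to $\Phi\bigl((E(z)-\lambda_0+\sk')v\bigr)$.
\end{proof}

\subsection{Bethe equations}
Set
\begin{equation}\label{A}
A(x)=\prod_{a=1}^4\frac{\alpha_ax-1}{x-\alpha_a}\ \prod_{i=1}^\ell\frac{(x-s_{c_i}u_i)(x-s_{c_i}u_i^{-1})}{(s_{c_i}x-u_i)(s_{c_i}x-u_i^{-1})},\qquad
R(x)=\prod_{c=1}^3\frac{1-q_cx}{1-q_c^{-1}x}.
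\end{equation}
The \emph{Bethe equations} are
\begin{equation}\label{BAE}
A(x_k)\prod_{l\ne k}R(x_k/x_l)\,R(x_kx_l)=1\qquad(k=1,\dots,N).
\end{equation}
Since $A(1/x)=A(x)^{-1}$ and $R(1/x)=R(x)^{-1}$, they are invariant under inversion of any root.

We call $x\in(\C^\times)^N$ \emph{admissible} if $x_k^2\ne1$, no numerator or denominator of $A$ in \eqref{A} vanishes at any $x_k$, and $x_k^{\pm1}x_l^{\pm1}\notin\{1,q_1,q_2,q_3\}$ for $k\ne l$ and all signs. For admissible $x$ we define the \emph{Bethe vector}
\[
B_x\in\FF_N^*,\qquad B_x(v)=\Phi(v)(x_1,\dots,x_N).
\]

Let $\beta'$, $\rangle'$ and $\Omega'_N$ be attached to the pair $(\alpha_3,\alpha_4)$, and put $\langle F=(\iota F)\rangle'$. By \eqref{ideal}, $\langle F=0$ implies $\langle(FG)=0$. The Bethe equations say that the two ends of the diagram give proportional functionals.

\begin{lem}\label{lem on}
Let $x$ be an admissible solution of \eqref{BAE}. There is a constant $\varpi\ne0$ such that $(F^{\bphi}\rangle)(x)=\varpi\,(\langle F)(x)$ for every symmetric $F$ which is regular at all points $x^\sigma$.
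\end{lem}
\begin{proof}
The ratio of the coefficients of $F(x^\sigma)$ in the two sums is $\varpi(x^\sigma)$, where
\[
\varpi(x)=\prod_k\frac{\bphi(x_k)\beta(x_k)}{\beta'(1/x_k)}\prod_{k<l}R(x_kx_l).
\]
Inverting $x_k$ divides $\varpi(x)$ by the left side of \eqref{BAE}. So $\varpi(x^\sigma)$ does not depend on $\sigma$.
\end{proof}

\begin{thm}\label{thm I1}
Let $x$ be an admissible solution of \eqref{BAE}. Then $B_x$ does not vanish on $\FF_N\cap\cK v_0$, and
\[
B_x\,\bI_1=\Bigl(\lambda_0-\sum_{k=1}^N(x_k+x_k^{-1})\Bigr)B_x .
\]
\end{thm}
\begin{proof}
By \eqref{R4}, there is a polynomial $F$ in the $\sh_r$ with $\langle F=\Omega'_N$. The vector $F^{(0)}$ lies in $\cK v_0$, and $B_x(F^{(0)})=\varpi\,\Omega_N'(x)\ne0$.

For $v\in\FF_N$, put $v(z)=K^+_\mu(z)^{-1}v=v+O(z^{-1})$. Then $K^+(z)v(z)=v(z/\mu)$. Apply Proposition \ref{prop off} to $v(z)$ and take the constant term. In the term containing $\sff$, replace $z$ by $\mu z$. Since $\mu/C=C/\gamma'$, we get
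\begin{gather*}
\Phi(\bI_1v)=(\lambda_0-p_1-p_{-1})\Phi(v)+\CT\ \mathsf r(Cz)\cdot\Phi(v(z)),\\
\mathsf r(z)=\se(z)-\sff(z/\gamma')+\sk'\bigl(D_{\gamma'}(z)-1\bigr).
\end{gather*}
Identity \eqref{R3} for the pair $(\alpha_3,\alpha_4)$ says that $\langle\mathsf r(z)=0$. The last term above is a sum of functions $(\mathsf r_kG)^{\bphi}\rangle$, where $\mathsf r_k$ is a coefficient of $\mathsf r(z)$ and $G$ is regular at admissible points. By Lemma \ref{lem on} it vanishes at $x$.
\end{proof}

\begin{example}
Let $\ell=0$, $N=1$ and $\sk'=0$. From \eqref{currents}, the operator $\bI_1-\lambda_0$ acts on $\FF_1$ by
\[
\sk\kappa_1\Bigl(\frac1{1-\mu}-\frac\gamma{1+\gamma}\Bigr)=\frac{(\alpha_1+\alpha_2)(\gamma'+1)}{\gamma\gamma'-1}.
\]
The equation $A(x)=1$ reads $(\gamma\gamma'-1)(x^4-1)+(\alpha_1+\alpha_2)(\gamma'+1)(x^3-x)=0$. Its roots other than $\pm1$ give the same value for $-(x+x^{-1})$. \qed
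\end{example}

\subsection{The case of one root}\label{sec one}
Write the numerator minus the denominator of $A(x)$ as
\[
\gamma\gamma'(1-\mu)\,x^{\ell+2}(x-x^{-1})\,\cB(x+x^{-1}).
\]
Then $\cB(X)$ is monic of degree $\ell+1$. The coefficients of $(1-\mu)\cB$ are Laurent polynomials in the parameters. At $\mu=1$, the coefficient of $X^\ell$ in $(1-\mu)\cB$ is
\begin{equation}\label{residue}
\sum_{a=1}^4(\alpha_a-\alpha_a^{-1})-\sum_{i=1}^\ell t_{c_i}U_i .
\end{equation}

Let $s_c=e^{\hbar\delta_c/2}$, where $\delta_1+\delta_2+\delta_3=0$. Let $\nu$ run over $1,\dots,\ell,+,-$, and set
\[
U_\pm=\pm2,\qquad \rho_i=\delta_{c_i},\qquad \hbar\rho_+=-\log(\alpha_1\alpha_3),\qquad\hbar\rho_-=-\log(\alpha_2\alpha_4),\qquad \rho=\sum_\nu\rho_\nu .
\]
Then $\mu=e^{\hbar\rho}$ and $A(x)=1-\hbar(x-x^{-1})\sum_\nu\rho_\nu/(X-U_\nu)+O(\hbar^2)$, where $X=x+x^{-1}$. Assume that $\ell\ge1$, and that $\rho$ and all $\rho_\nu$ are non-zero. As $\hbar\to0$, the polynomial $\cB$ tends to
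\begin{equation}\label{B0}
\cB^0(X)=\frac1\rho\prod_\nu(X-U_\nu)\sum_\nu\frac{\rho_\nu}{X-U_\nu}.
\end{equation}
This polynomial has degree one in $U_1$, with coprime coefficients. Hence it is irreducible over $\C(U_1,\dots,U_\ell)$. For generic $u$ its roots are distinct and differ from all $U_\nu$. Their sum is $\sum_\nu(1-\rho_\nu/\rho)U_\nu$.

It follows that for generic parameters the roots of $\cB$ are distinct and give admissible solutions for $N=1$. By Theorem \ref{thm I1}, $\cB$ is the characteristic polynomial of $\lambda_0-\bI_1$ on $\FF_1$. By continuity this holds identically in the parameters.

\section{The spectrum of the integrals of motion}\label{sec spectrum}

\subsection{The eigenvalues}
Let $J$ be an integral of motion. By Lemma \ref{lem univ} below, there is a polynomial $\cJ$ in variables $\pi_r$, $r\ne0$, such that $Jv_0=\cJ(\pi(u))v_0$ in every module of the family.

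\begin{thm}\label{thm all}
Let the colors and the evaluation parameters be arbitrary, and let $x$ be an admissible solution of \eqref{BAE}. Then, for every integral of motion $J$ and every $v\in\FF_N\cap\cK v_0$,
\begin{equation}\label{eigen}
B_x(Jv)=\cJ\bigl(\pi(u)-p(x)\bigr)\,B_x(v),\qquad p_r(x)=\sum_{k=1}^Nx_k^r .
\end{equation}
\end{thm}

By Theorem \ref{thm I1}, these numbers form a joint eigenvalue of the IM on $\FF_N$. For generic $u$ we have $\cK v_0=\FF$ by Theorem \ref{thm irr}, so $B_x$ is a joint eigenvector.

Formula \eqref{pi} also shows that the eigenvalue \eqref{eigen} is the vacuum eigenvalue of $J$ in the module
\[
\bigotimes_{k=1}^N\Bigl(\F_1(x_ks_2/s_3)\otimes\F_2(x_ks_3/s_1)\otimes\F_3(x_ks_1/s_2)\Bigr)\otimes\FF .
\]
For $J=\bI_n$ it is therefore an explicit $n$-fold contour integral, obtained by inserting the contractions of vertex operators into \eqref{In}.

\subsection{Two lemmas}

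\begin{lem}\label{lem univ}
For each word $W$ of degree $-N$ there is an element $F_W\in\cS_N\otimes\C[\pi_r]_{r\ne0}$ such that, in every module of the family,
\[
\Phi(Wv_0)=F_W(\pi(u))\cdot\Phi(v_0).
\]
\end{lem}
\begin{proof}
Words of positive degree kill $v_0$. For $N=0$, apply the comodule map and take the expectation value in the boundary module. What remains is the vacuum expectation value of a fixed element of $\E$, so (E2) applies.

For $N>0$ we use induction on the number of letters $E$ in $W$. Move the $H_r$ with $r>0$ to the right and the others to the left. The latter act under $\Phi$ as multiples of the $\sh_r$. So we may assume that $W$ contains only letters $E$. Up to words with fewer letters $E$, we may then compute in $\E^+$. The infinite sums in the relations become finite on $v_0$, uniformly in the module. By (E1), we may replace $W$ by a lift of an ordered product of the $P_{n,d}$. Its first factor has $d<0$.

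Such a factor $P_{n,d}$ lies in the subalgebra generated by the $e_k$ with $k\le0$. To see this, note that the subalgebra is stable under $\operatorname{ad}h_{-1}$. Write $(n,d)=m\nu_0$ with $\nu_0$ primitive. Decompose $\nu_0=\nu+\nu''$, where $\nu,\nu''$ is a basis of $\Z^2$ lying in the same closed quadrant. Then apply (E1) to $\nu$ and $\nu'=m\nu_0-\nu$, and use induction on $n-d$.

We may therefore assume that $W=E_kW'$ with $k\le0$. Proposition \ref{prop off} expresses $\Phi(Wv_0)$ through words with fewer letters $E$. The coefficients are universal, because $\lambda_0-\sk'=\pi_1(u)+\pi_{-1}(u)+\sk$.
\end{proof}

\begin{lem}\label{lem free}
In the limit $\hbar\to0$ of Section \ref{sec one}, the eigenvalues of $\lambda_0-\bI_1$ on $\FF_N$ tend to the numbers $\sum_{j=0}^\ell|\lambda^{(j)}|Z_j$, locally uniformly in $u$. Here the $Z_j$ are the roots of $\cB^0$, and $(\lambda^{(0)},\dots,\lambda^{(\ell)})$ runs over the tuples of partitions of total size $N$.
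\end{lem}
\begin{proof}
Use the coordinates $\tilde y_{0,r}=r\hbar^2y_{0,r}$ and $\tilde y_{i,r}=\hbar(y_{i,r}-y_{i-1,r})$. Then $\partial_{j,r}=O(\hbar)$ and $\sum_j\partial_{j,r}=r\hbar^2\,\partial/\partial\tilde y_{0,r}$. By \eqref{currents}, each summand of \eqref{I1} has a coefficient of order $\hbar^{-2}$ and is otherwise of the form
\[
\CT\ \exp\Bigl(\sum_r\bigl(r\hbar L(\tilde y_{\cdot,r})+O(\hbar^2)\bigr)z^r\Bigr)\exp\Bigl(\sum_r\bigl(\hbar L'(\partial/\partial\tilde y_{\cdot,r})+O(\hbar^2)\bigr)z^{-r}\Bigr).
\]
The linear forms $L,L'$ do not depend on $r$. Hence $\lambda_0-\bI_1$ tends to a derivation which acts on the span of $\tilde y_{0,r},\dots,\tilde y_{\ell,r}$ by $r$ times a fixed matrix. By the case $N=1$, the characteristic polynomial of this matrix is $\cB^0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm all}}
Fix a word $W$ of degree $-N$. By Lemmas \ref{lem on} and \ref{lem univ}, it is enough to prove
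\begin{equation}\label{goal}
\langle F_{JW}(\pi)=\cJ\bigl(\pi-p(x)\bigr)\,\langle F_W(\pi)
\end{equation}
identically in $x$ and $\pi$. Only finitely many $\pi_r$ occur here, say those with $|r|\le m$.

Choose a module of the family with at least $2N+2m+1$ factors of each color, whose first $2N$ factors have color $2$. Specialize
\begin{equation}\label{frozen}
(u_{2k-1},u_{2k})=(s_2x_k,\,s_2^{-1}x_k)\qquad(k=1,\dots,N),
\end{equation}
and keep the other $u_i$ free. A Vandermonde determinant shows that the resulting points $\bigl(x,(\pi_r(u))_{|r|\le m}\bigr)$ are Zariski dense. So it suffices to check \eqref{goal} for generic $x$ and generic values of the free parameters.

\smallskip
\emph{Step 1. A singular vector.} By \cite[Lemma 2.1 and Section 4.7]{FJMV}, condition \eqref{frozen} makes a screening operator well defined on each of the $N$ pairs of factors. This operator has degree one and intertwines the actions of $\cK$. It changes the pair of parameters to $(q_1u_{2k-1},q_1^{-1}u_{2k})$, and so it changes $\pi_r$ by $-x_k^r$. Compose these $N$ operators with the vacuum functional. The result $\varphi\in\FF_N^*$ is a product of non-zero functionals on disjoint pairs of factors. Thus $\varphi\neq0$, and
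\[
\varphi J=\cJ\bigl(\pi(u)-p(x)\bigr)\varphi,\qquad \varphi\,\bI_1=\Bigl(\lambda_0-\sum_kX_k\Bigr)\varphi,\qquad X_k=x_k+x_k^{-1}.
\]

\smallskip
\emph{Step 2. This eigenvalue of $\bI_1$ is simple.} Simplicity is a Zariski open condition defined over $\Q$. So we may check it in the limit of Lemma \ref{lem free}, with generic $\delta_1,\delta_2$. In that limit $U_{2k-1}=U_{2k}=X_k$, and $\cB^0=\tilde\cB\prod_k(X-X_k)$. The factor $\tilde\cB$ has the form \eqref{B0} with each pair of equal poles merged, so it is irreducible. Suppose that
\[
\sum_kX_k=\sum_km_kX_k+\sum_jn_j\tilde Z_j,\qquad m_k,n_j\in\Z_{\ge0},
\]
holds identically, where the $\tilde Z_j$ are the roots of $\tilde\cB$. Averaging over the Galois group, we see that $(\sum_jn_j)\sum_j\tilde Z_j$ does not depend on the free $U_i$. But $\sum_j\tilde Z_j$ does depend on them, since the coefficients $1-\rho_i/\rho$ cannot vanish for all three colors. Hence all $n_j=0$ and all $m_k=1$. Exactly one tuple of partitions has these sizes.

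\smallskip
\emph{Step 3. Perturbation.} Keep $x$ fixed, and multiply $u_{2k-1}$ and $u_{2k}$ by $1+\ve_k$ and $1+\ve_k'$. At the point \eqref{frozen}, exactly one numerator and one denominator of $A(x_k)$ vanish. So the $k$-th Bethe equation takes the form $\ve_k'=\ve_kg_k(\ve,\ve')$, with $g_k$ holomorphic and non-zero at the origin. Solve these equations for $\ve'$. We obtain parameters $\tilde u\to u$ for which $x$ is an admissible solution.

By Theorem \ref{thm I1} and Step 2, for $\tilde u$ near $u$ the vector $B_x$ spans a simple eigenline of $\bI_1$, and this line tends to $\C\varphi$. The operator $J$ preserves the line. Its eigenvalue $\lambda_J(\tilde u)$ there tends to $\cJ(\pi(u)-p(x))$. Lemmas \ref{lem on} and \ref{lem univ} give $\langle F_{JW}(\pi(\tilde u))=\lambda_J(\tilde u)\,\langle F_W(\pi(\tilde u))$ at the point $x$. Letting $\tilde u\to u$ proves \eqref{goal}. \qed

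\section{Completeness}\label{sec complete}

\subsection{The statement}
We call the data $(c_1,\dots,c_\ell;\alpha_1,\dots,\alpha_4)$ with $\ell\ge1$ \emph{regular} if there is a color $c\notin\{c_1,\dots,c_\ell\}$ with the following property. When $s_c$ is set to $1$ and the other two parameters to $\tau$ and $\tau^{-1}$, we have
\[
\alpha_1\alpha_3\ne1,\qquad\alpha_2\alpha_4\ne1,\qquad\mu=\tau^M\ \text{ with }\ |M|\ge3 .
\]
In \cite[Table 1]{FJMV} the affine types are realized with $c_1=\dots=c_\ell=2$. Table \ref{tab} shows that they are regular, except for $\ssA_2^{(2)}$, where $|M|=2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & rank & $(\alpha_1,\alpha_2)$ & $(\alpha_3,\alpha_4)$ & $c$ & $|M|$\\ \hline
$\ssB^{(1)}_\ell$ & $\ell\ge3$ & $(s_1,-s_2)$ & $(s_2,-s_2)$ & $1$ & $2\ell-3$\\ \hline
$\ssC^{(1)}_\ell$ & $\ell\ge1$ & $(s_3,-s_3)$ & $(s_3,-s_3)$ & $1$ & $2\ell+4$\\ \hline
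$\ssD^{(1)}_\ell$ & $\ell\ge4$ & $(s_2,-s_2)$ & $(s_2,-s_2)$ & $1$ & $2\ell-4$\\ \hline
$\ssA^{(2)}_{2\ell}$ & $\ell\ge1$ & $(s_1,-s_2)$ & $(s_3,-s_3)$ & $3$ & $2\ell$\\ \hline
$\ssA^{(2)}_{2\ell-1}$ & $\ell\ge3$ & $(s_3,-s_3)$ & $(s_2,-s_2)$ & $3$ & $2\ell-2$\\ \hline
$\ssD^{(2)}_{\ell+1}$ & $\ell\ge2$ & $(s_1,-s_2)$ & $(s_1,-s_2)$ & $3$ & $2\ell$\\ \hline
\end{tabular}
\medskip
\caption{\label{tab}}
\end{table}

\begin{thm}\label{thm complete}
Let the data be regular or of type $\ssA^{(2)}_2$, and let $u$ be generic. Then for every $N$ the equations \eqref{BAE} have $\dim\FF_N$ admissible solutions with pairwise distinct values of $\sum_k(x_k+x_k^{-1})$. Their Bethe vectors form a basis of $\FF_N^*$, and $\bI_1$ has simple spectrum on $\FF_N$. Every integral of motion is diagonal in this basis, with eigenvalues \eqref{eigen}.
\end{thm}

Only the existence of the solutions needs proof, since the rest then follows from Theorems \ref{thm I1} and \ref{thm all}. The parameters $(s_1,s_2,u)$ for which such solutions exist form a constructible set defined over $\Q$. It is therefore enough to find the solutions on some non-empty open set in the usual topology.

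\subsection{The centers of strings}
Permuting the colors, we assume $c=3$. Put $s_1=\tau$ and $s_3=e^{\ve/2}$. Let $A(x;\tau)$ and $\cB(X;\tau)$ denote $A$ and $\cB$ at $\ve=0$. From \eqref{A} we have
\begin{equation}\label{fusion}
\prod_{m=1}^kA(z\tau^{2m-k-1};\tau)=A(z;\tau^k),\qquad A(z;\tau^{-1})=A(z;\tau)^{-1}.
\end{equation}
By our hypotheses, Section \ref{sec one} applies to the limit $\tau\to1$. So for generic $u$ and $\tau$ near $1$, the polynomial $\cB(X;\tau)$ has simple roots
\[
Z_j(\tau)=z_j(\tau)+z_j(\tau)^{-1}\qquad(j=0,\dots,\ell).
\]
They are holomorphic in $(\tau,u)$ and stay away from $\pm2$ and the $U_i$. By \eqref{fusion}, $z_j(\tau)$ is an even function of $\log\tau$.

\begin{lem}\label{lem indep}
Each $Z_j(\tau)$ is non-constant in $\tau$. The functions $(\tau^k-\tau^{-k})Z_j(\tau^k)$ of $(\tau,u)$, for $k\ge1$ and $0\le j\le\ell$, are linearly independent over $\Q$.
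\end{lem}
\begin{proof}
Each $\cB(X;\tau^k)$ is irreducible over $\C(\tau,U_1,\dots,U_\ell)$, because it is monic and specializes to $\cB^0$ at $\tau=1$. Suppose there is a relation with coefficients $n_{k,j}$. Let $K$ be the largest $k$ which occurs, and let $n_{K,j}\ne0$.

Assume $|M|\ge3$, and let $\tau_0$ be a primitive root of unity of order $K|M|$. For $k<K$ the coefficients of $\cB(X;\tau^k)$ are regular at $\tau_0$. The coefficients of $\cB(X;\tau^K)$ have at most simple poles there. Since $\tau_0^{2K}\ne1$, formula \eqref{residue} shows that the coefficient of $X^\ell$ does have a pole. Extend the valuation at $\tau_0$ to the common splitting field. Then exactly one of the roots $Z_{j'}(\tau^k)$, $k\le K$, has a pole, and it has $k=K$. By irreducibility we can choose the extension so that this root is $Z_j(\tau^K)$. This contradicts the relation. The case $K=1$ of the same argument shows that $Z_j$ depends on $\tau$.

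In type $\ssA_2^{(2)}$ a direct computation gives $\cB(X;\tau)=X^2+(\tau+\tau^{-1})X-4-2U_1$. Its roots depend on $\tau$. As functions of $U_1$, the roots of $\cB(X;\tau^k)$ have different finite branch points for different $k$. Hence $n_{k,0}=n_{k,1}$. The relation becomes $\sum_kn_{k,0}(\tau^{2k}-\tau^{-2k})=0$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm complete}}
Fix generic $u$ and a generic $\tau\ne1$ close to $1$. Choose integers $n_{k,j}\ge0$ with $\sum_{k,j}k\,n_{k,j}=N$. There are exactly $\dim\FF_N$ choices. We look for a solution made of $n_{k,j}$ strings of type $(k,j)$, for each $k$ and $j$. Such a string $\mathfrak s$ consists of the roots
\[
x_{\mathfrak s,m}=z_j(\tau^k)\,\tau^{2m-k-1}\exp\bigl(\sqrt\ve\,\theta_{\mathfrak s}+\ve(d_{\mathfrak s,1}+\dots+d_{\mathfrak s,m-1})\bigr)\qquad(m=1,\dots,k).
\]
The $N$ unknowns are the $\theta_{\mathfrak s}$ and the $d_{\mathfrak s,m}$.

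For $k\ne k'$, the ratio $z_j(\tau^k)/z_j(\tau^{k'})$ is $1+O((\log\tau)^2)$, and it is not identically $1$ by Lemma \ref{lem indep}. So we may assume that
\begin{equation}\label{nonres}
z_j(\tau^k)/z_j(\tau^{k'})\ne\tau^n\qquad(k\ne k',\ \ k,k'\le N,\ \ |n|\le 2N).
\end{equation}
Then, at $\ve=0$, an argument of $R$ in \eqref{BAE} belongs to $\{1,\tau^{\pm2}\}$ only if it is a ratio of roots from strings of the same type.

We have
\[
R(x)=\frac{1-\tau^2x}{1-e^\ve\tau^2x}\cdot\frac{1-e^{-\ve}\tau^{-2}x}{1-\tau^{-2}x}\cdot\frac{1-e^\ve x}{1-e^{-\ve}x}.
\]
Away from $1,\tau^{\pm2}$ this is $1+O(\ve)$. Near these points, for $\theta\neq0$ and $d\ne1$,
\begin{gather*}
R\bigl(e^{\sqrt\ve\theta}\bigr)=1+\frac{2\sqrt\ve}{\theta}+O(\ve),\qquad
R\bigl(\tau^{\pm2}e^{\sqrt\ve\theta}\bigr)=1-\frac{\sqrt\ve}{\theta}+O(\ve),\\
R\bigl(\tau^{-2}e^{-\ve d}\bigr)=\frac d{d-1}+O(\ve).
\end{gather*}
In particular, two strings of the same type contribute $2k-2(k-1)=2$ times $\sqrt\ve/(\theta_{\mathfrak s}-\theta_{\mathfrak s'})$ to the product of all the equations of $\mathfrak s$.

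Replace the $m$-th equation of each string by the product of its first $m$ equations. The factors $R(x_k/x_l)$ among these $m$ roots cancel in pairs. In the last equation, subtract $1$ from both sides and divide by $\sqrt\ve$. The new system is holomorphic in $\sqrt\ve$, as long as $d_{\mathfrak s,m}\ne0,1$ and strings of the same type have distinct $\theta_{\mathfrak s}$. By \eqref{fusion}, at $\ve=0$ it becomes
\begin{align}
\frac{d_{\mathfrak s,m}}{d_{\mathfrak s,m}-1}\,A\bigl(z_j(\tau^k)\tau^{m-k};\tau^m\bigr)&=1\qquad(1\le m<k),\label{eq d}\\
\varrho_{k,j}\,\theta_{\mathfrak s}+\sum_{\mathfrak s'}\frac2{\theta_{\mathfrak s}-\theta_{\mathfrak s'}}&=0 .\label{eq theta}
\end{align}
Here $\mathfrak s'$ runs over the other strings of type $(k,j)$, and $\varrho_{k,j}$ is the value of $z\partial_z\log A(z;\tau^k)$ at $z_j(\tau^k)$. It is non-zero because the root is simple.

The only solution of $A(z;\tau^m)=1$ near $z_j(1)$ is $z_j(\tau^m)$. By \eqref{nonres}, the value of $A$ in \eqref{eq d} differs from $1$, and it is finite and non-zero. Hence \eqref{eq d} has a non-degenerate solution $d_{\mathfrak s,m}\ne0,1$.

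The substitution $\theta_{\mathfrak s}=(-2/\varrho_{k,j})^{1/2}\vartheta_{\mathfrak s}$ turns \eqref{eq theta} into the equations of Stieltjes,
\[
\vartheta_{\mathfrak s}=\sum_{\mathfrak s'}(\vartheta_{\mathfrak s}-\vartheta_{\mathfrak s'})^{-1}.
\]
They are solved by the zeros of the Hermite polynomial of degree $n_{k,j}$, which are real and distinct. The Jacobian matrix is the identity plus a graph Laplacian with positive weights, so it is invertible.

The implicit function theorem now gives a solution of \eqref{BAE} for all small $\ve\ne0$ and all nearby $(\tau,u)$. It is admissible, because $d_{\mathfrak s,m}\ne0,1$ and the $\theta_{\mathfrak s}$ of each type are distinct. As $\ve\to0$,
\[
\sum_l(x_l+x_l^{-1})\ \longrightarrow\ \sum_{k,j}n_{k,j}\,\frac{\tau^k-\tau^{-k}}{\tau-\tau^{-1}}\,Z_j(\tau^k).
\]
By Lemma \ref{lem indep}, these limits differ for different choices of $(n_{k,j})$. \qed

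\begin{cor}\label{cor limit}
Take data as in Theorem \ref{thm complete}, and let $u\in(\C^\times)^\ell$ be arbitrary. The joint spectrum of the integrals of motion on $\FF_N$, with multiplicities, is given by \eqref{eigen} at $\dim\FF_N$ points $x\in(\C^\times)^N$, not necessarily distinct. These points are limits of admissible solutions, and they satisfy \eqref{BAE} with denominators cleared.
\end{cor}
\begin{proof}
Approximate $u$ by generic parameters. Invert roots so that $|x_k|\ge1$, and pass to a subsequence along which all roots converge in $\mathbb P^1$. Suppose that $m>0$ roots of one solution tend to infinity. The product of their Bethe equations gives $\mu^{-m}=1$ in the limit, because $A(\infty)=\mu^{-1}$ and $R(\infty)=1$. This is impossible. The corollary follows by continuity of characteristic polynomials.
\end{proof}

\section{Additional remarks}\label{sec remarks}

\subsection{Irreducibility}\label{sec irr}
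For modules of one color, the following statement is Conjecture 5.1 of \cite{FJMV}.

\begin{thm}\label{thm irr}
For any colors and any boundary module, the $\cK$ module $\FF$ is irreducible for generic $u$.
\end{thm}
\begin{proof}
Write $\FF=V\otimes\F^b$, with $V$ as in (E3). We first show that $\E^+$ alone generates $V$ from the vacuum. Fix a graded piece of $V$. Let $L$ be the span of the restrictions to it of all $P_{n,-1}$, and let $L_m$ be the span of those with $n\ge m$. The space $L$ is finite-dimensional. By (E1), $\operatorname{ad}e_0$ maps $L$ onto $L$ and $L_m$ onto $L_{m+1}$. Thus all $L_m$ have the same dimension, and $L=L_1$. Since $P_{n,-1}\in\E^+$ for $n\geq1$, the claim follows from (E3).

Now replace $u$ by $\xi u$. By the comodule formula of \cite{FJMV}, the coefficient of $\xi^n$ in $E_{k_1}\cdots E_{k_n}v_0$ is a non-zero multiple of $(e_{k_1}\cdots e_{k_n}\otimes1)v_0$. These coefficients span the product of $V$ with the boundary vacuum. Applying the $H_{-r}$ to them we obtain all of $\FF$. Hence $\cK v_0=\FF$ for generic $u$.

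Finally, consider the anti-involution $h^{(i)}_r\mapsto-s_{c_i}^{-r}h^{(i)}_{-r}$, $H^b_r\mapsto H^b_{-r}$ of the Heisenberg algebra. It sends $K^\pm(z)$ to $K^\mp(1/z)$. It also sends $E(z)$ with parameters $u$ to $E(1/z)$ with parameters $u^{-1}$. The associated bilinear form on the Fock space is non-degenerate. So the graded dual of $\FF$ is also generated by its vacuum for generic $u$, and $\FF$ is irreducible.
\end{proof}

\subsection{Other commuting families}
In the situation of Theorem \ref{thm complete}, any operator of degree zero which commutes with $\bI_1$ is diagonal in the Bethe basis. Any two such operators therefore commute. This applies to the operators of Knizhnik--Zamolodchikov type in \cite[Section 5.1]{FJMV} and to the non-local integrals of \cite{JK}. It also applies to the families obtained from different choices of the affine node, whose commutativity was predicted in \cite[Remark 4.6]{FJMV}.

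\appendix
\section{Proof of Lemma \ref{lem zero}}\label{app}

We use specialization to strings, as in \cite{FHHSY}, \cite{N}. Permuting the colors, assume that $c=3$ in case (2) and $c_*=3$ in case (3). Put $q=q_3^{-1}=q_1q_2$. Let $F_m(y)$ be the restriction of $F$ to
\[
x_j=q^{j-1}y\qquad(j=1,\dots,m),
\]
with the other variables generic. We show that $F_m=0$ by descending induction on $m$. The case $m=1$ is the lemma. In case (1), $F_N=0$ by assumption. In all other steps $F_m$ vanishes at $y=0$ and $y=\infty$. So it suffices to show that the number of its poles in $\C^\times$ exceeds the number of its forced zeros there by at most one.

\subsection{Cases (1) and (2)}
The function $F$ is a sum of terms indexed by orderings of the variables. Each term is a Laurent polynomial times the product of $\zeta(x_i/x_j)$ over all $x_i$ preceding $x_j$. In case (2) it also contains the product of $\phi(x_i)$ over an initial segment. Since $\zeta(q)=0$, a term survives on the string only if $x_1,\dots,x_m$ appear in this order.

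By symmetry, the poles of $F$ along $x_i=x_j$ have order at most two. So each free variable $x$ gives at most $2m$ poles of $F_m$. It also gives $2m$ zeros. Indeed, let $x=q_1x_j$ or $x=q_2x_j$ with $j<m$. In a non-zero term $x$ would have to precede $x_j$ and follow $x_{j+1}$, which is impossible. Two more zeros, at $x=q^{-1}x_1$ and $x=qx_m$, come from $F_{m+1}=0$.

In case (2), the product $\phi(x_1)\cdots\phi(x_j)$ telescopes, and its only pole is that of $\phi(x_1)$. This adds at most one pole.

\subsection{Case (3)}
The function $F$ is invariant under permutations and inversions. Hence it is regular along $x_i^2=1$, and its poles along $x_i=x_j^{\pm1}$ have order at most two. For $m\ge2$ the function $\Omega_N$ vanishes on the string, and for $m=1$ only the zeros coming from $F_2=0$ are needed. So we may ignore $\Omega_N$.

The terms of $F$ are now indexed by positive systems of roots $\pm\ve_i\pm\ve_j$, $\pm2\ve_i$. A positive root $\pm\ve_i\pm\ve_j$ contributes $\zeta(x_i^{\pm1}x_j^{\pm1})$, and a positive root $\pm2\ve_i$ contributes $\beta(x_i^{\pm1})$. A term survives only if $\ve_j-\ve_{j+1}>0$ for all $j<m$. Applying the previous argument to $x$ and $x^{-1}$, we find that each free variable gives at most $4m$ poles and at least $4m$ zeros.

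The other poles come from $x_ix_j=1$ with $i<j\le m$. There are at most $2m(m-1)$ of them, counted with multiplicity. We show that every term has that many common zeros.

Fix $n$ with $1\le n\le2m$. Consider the two values of $y$ with $q^{n-2}y^2=q_1^{-1}$. At these values, $x_ix_j=q_1^{-1}$ if $i+j=n$, and $x_ix_j=q_2$ if $i+j=n+1$. All terms are regular there. The cells $(i,j)$ with $1\le i\le j\le m$ and $i+j\in\{n,n+1\}$ form a zigzag path. It has $L=\min(n,2m+1-n)$ cells, and one of its ends lies on the diagonal.

Call a cell \emph{good} if $i+j=n$ and $\ve_i+\ve_j>0$, or if $i+j=n+1$ and $\ve_i+\ve_j<0$. Of two adjacent cells at least one is good. This is because the root with $i+j=n$ exceeds the other one by a positive root $\ve_l-\ve_{l+1}$. A good cell off the diagonal gives a vanishing factor $\zeta$.

At the diagonal cell we have $x_i=\pm s_1^{-1}$ for even $n$, and $x_i=\pm s_2$ for odd $n$. Call the value of $y$ \emph{active} if the number $\pm s_1$, respectively $\pm s_2$, belongs to $\{\alpha_1,\alpha_2\}$. At an active value, a good diagonal cell gives a vanishing factor $\beta$. So every term vanishes to order at least $\lfloor L/2\rfloor$ at an active value, and at least $\lfloor(L-1)/2\rfloor$ otherwise.

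The numbers $n$ and $2m+1-n$ have opposite parity and give the same $L$. Since $c_*=3$, the parameters $\alpha_1,\alpha_2$ are two of the numbers $\pm s_1,\pm s_2$. Hence exactly two of the four values of $y$ with a given $L$ are active. The total number of zeros is at least
\[
\sum_{L=1}^m\bigl(2\lfloor L/2\rfloor+2\lfloor(L-1)/2\rfloor\bigr)=m(m-1).
\]
Interchanging $q_1$ and $q_2$ gives $m(m-1)$ further zeros, at different points. Thus $F_m=0$. \qed

\end{document}
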